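\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lp}{{\rm L}^p}
\newcommand{\wup}{{\rm W}^{1,p}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\F}{\overline F}
\newcommand{\Dt}{\widetilde D}

\title{A direct proof of the homogenization theorem for oscillating
boundaries, with an application to thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a nonlinearly elastic film of thickness $\e$ whose faces are
corrugated with period $\delta$. After scaling in the transverse
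variable it occupies a set
\begin{equation}\label{dom}
\Omega_\delta=\Bigl\{(x_\alpha,x_n)\in\omega\times(-1,1):\
|x_n|<f\Bigl(\frac{x_\alpha}{\delta}\Bigr)\Bigr\},
\end{equation}
with $\omega\subset\R^{n-1}$ and $f$ periodic, and its energy is
\begin{equation}\label{film}
\int_{\Omega_\delta}W\Bigl(D_\alpha u\,\Big|\,\frac1\e D_nu\Bigr)\,dx .
\end{equation}
The limit as $\e\to0$ was found by Le Dret and Raoult \cite{LDR} for
flat films, and by Braides, Fonseca and Francfort \cite{BFF} for
$\delta=\e$. When $\delta\ll\e$ one expects to reach it in two steps:

(1) homogenize the oscillating boundary, letting $\delta\to0$ with $\e$
fixed;

(2) perform the dimension reduction on the resulting energy.

\smallskip
This programme is due to Ansini and Braides \cite{AB}. Their main
result, \cite[Theorem 4.15]{AB}, settles step (1) for non-convex
integrands and lower semicontinuous profiles. The limit density at
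height $t$ comes from a cell problem on $E_t=\{f>t\}$. This set may be
irregular and disconnected, so that the limit is finite on a degenerate
Sobolev space. The proof uses the localization method of \cite{BD}:
compactness of $\Gamma$-limits, the fundamental estimate and integral
representation are applied on $\wup$ and again on the degenerate
spaces, which are identified through an auxiliary convex
homogenization theorem. A second result, \cite[Theorem 5.1]{AB}, treats
(\ref{film}) for convex $W$, and rests on the first and on the
compactness theorem of \cite{BFF}. The later work on these geometries
that we know of concerns linear or monotone equations (see {\it e.g.}
\cite{BG,DP,AV,ANP}), and we are not aware of another proof of the
non-convex theorem.

\bigskip
The aim of this paper is to compute both limits directly from the
definition. No compactness, representation, extension or homogenization
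theorem for functionals enters the proofs.

For step (1) we use the blow-up method of Fonseca and M\"uller
\cite{FM}. It was applied to coercive homogenization by Braides,
Maslennikov and Sigalotti \cite{BMS}, and, together with an extension
theorem from connected sets, by Alvarez and Mandallena \cite{AM}. In
\cite[Section 3]{AB} it is set aside because of the lack of
coerciveness. Indeed, a limit function is differentiable only along a
subspace $V_t$, and on a small cube it looks like an affine map plus an
arbitrary function $g$ of the remaining variables. Our observation is
that $g$ can be subtracted at no cost. The space $V_t$ is spanned by
$e_n$ and by the integer translations that preserve some connected
component of $E_t$. It follows that $g$ is a strong limit of functions
that are {\it locally constant} on the oscillating set. Subtracting
them leaves the energy unchanged, whatever $W$ is, and a single cut-off
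then gives the lower bound. From \cite{AB} we keep the definition of the
limit space and the idea of comparing the domain with cylinders.

The thin-film limit does not need step (1). We average a sequence over
the translations of the lattice and use Jensen's inequality. The
separation of scales then reduces to the commutation of two
derivatives.

We work under exactly the hypotheses of \cite{AB}, but two of the
formulas printed there are not valid in that generality and have to be
amended.

(a) Test functions in the cell problems must be Sobolev functions on
$E_t\times\R$, not on the whole space. This makes no difference if $f$
is continuous or the sets $E_t$ are Lipschitz. It matters when they
have slits (Remark \ref{test}).

(b) In the thin-film formula the transverse strain must be optimized
separately on each component of $E_t/\Z^{n-1}$. We recover the formula
of \cite{AB} if these sets are connected, if $W$ is even in its last
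column, or if $n=2$. Otherwise that formula may fail, even for smooth
$f$ and quadratic $W$ (Example \ref{counter}).

\section{Notation and Preliminaries}

Let $n\ge2$, $m\ge1$, $1<p<+\infty$ and $Y=(0,1)^{n-1}$. We write
$x=(x_\alpha,x_n)$ for points of $\R^n$ and $F=(\F|F_n)$ for $m\times n$
matrices, and set $\|F\|^p=\sum_j|F_j|^p$, where $F_j$ are the columns.
The target $\R^m$ is omitted from the names of function spaces. Cubes
are open and parallel to the axes, $|A|$ is the Lebesgue measure of
$A$, and $c$ is a positive constant that may change from line to line.

If $A\subset\R^N$ is open and $1$-periodic and $k\in\mathbb N$, then
$\wup_{\#k}(A)$ is the space of $k$-periodic $v\in\wup_\loc(A)$ with
$Dv\in\lp(A\cap(0,k)^N)$. Such functions are extended by $0$ outside
$A$. We omit $k$ when $k=1$.

A family $J_\e$ $\Gamma$-converges to $J_0$ in $\lp$ if the following
hold for all $u$. The {\it lower bound}: $J_0(u)\le\liminf J_\e(u_\e)$
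whenever $u_\e\to u$ in $\lp$ along a sequence $\e\to0$. The {\it upper
bound}: $u$ can be recovered at cost $J_0(u)$. Here we say that $u$ is
{\it recovered at cost} $l$ if $\limsup_{\e\to0}J_\e(u_\e)\le l$ for
some family $u_\e\to u$ in $\lp$.

We will use four elementary facts.

\smallskip
(P1) {\it Averaging.} If $h\in{\rm L}^1_\loc$ is periodic, then
$h(\cdot/\e)$ converges to the mean of $h$ weakly in ${\rm L}^1$ of
bounded sets, and weakly$^*$ if $h$ is bounded.

(P2) {\it Truncation.} If $v^M$ is obtained by truncating the
components of $v$ at $\pm M$, then $|Dv^M|\le|Dv|$, and $Dv^M=Dv$ a.e.\
on $\{|v|<M\}$. By dominated convergence, bounded test functions
suffice in all the cell problems below. This needs no continuity of the
integrand.

(P3) {\it Piecewise-affine approximation.} Let $U$ be bounded and open
and $u\in\wup(U)$. There are $u_k\to u$ in $\wup(U)$, with $u_k-u$
compactly supported in $U$, and finite unions $U_k\subset\subset U$ of
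disjoint open simplices on which $u_k$ is affine, with
$|U\setminus U_k|\to0$. One takes $u_k=u+\varphi_k(a_k-u)$, with
$\varphi_k$ a cut-off function and $a_k$ a fine interpolation of a
mollification of $u$.

(P4) {\it Diagonal argument.} If $u_k\to u$ in $\lp$ and $u_k$ is
recovered by $(u_{k,\e})$ at cost $l_k\to l$, then $u$ is recovered at
cost $l$ by a family $(u_{k(\e),\e})$.

\section{The geometry of periodic open sets}

Let $E\subset\R^{n-1}$ be non-empty, open and $1$-periodic, and let
$\Sigma=E\times\R$. We call $z\in\Z^{n-1}$ a {\it connecting vector} if
$C+z=C$ for some connected component $C$ of $E$. Let
\[
V={\rm span}\bigl(\{e_n\}\cup\{(z,0):\ z\hbox{ a connecting vector}\}\bigr).
\]
We denote by $P$ and $P^\perp$ the orthogonal projections of $\R^n$ on
$V$ and $V^\perp$. The two propositions of this section say that an
energy on $\e\Sigma$ does not see variations along $V^\perp$, and
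controls those along $V$.

\begin{proposition}\label{free}
{\rm(i)} There is a measurable $1$-periodic function
$q:\R^n\to V^\perp$, independent of $y_n$, such that $P^\perp y+q(y)$
is locally constant on $\Sigma$.

{\rm(ii)} For every $g\in C_c(V^\perp;\R^m)$ there are bounded
functions $g_\e$, locally constant on $\e\Sigma$, such that
$g_\e\to g\circ P^\perp$ in $\lp_\loc(\R^n)$.
\end{proposition}

\begin{proof}
The group $\Z^{n-1}$ permutes the components of $E$. Choose one
component $C$ in each orbit and set
\[
q(y)=P^\perp\bigl((z,0)-y\bigr)\quad\hbox{for }y\in(C+z)\times\R,\
z\in\Z^{n-1},
\]
and $q=0$ outside $\Sigma$. If $C+z=C+z'$ then $z-z'$ is a connecting
vector, so that $P^\perp(z-z',0)=0$. Hence $q$ is well defined, and it
has the properties in (i).

Set $g_\e(x)=g(P^\perp x+\e q(x/\e))$. Since $q$ is finite and
periodic, $\e q(\cdot/\e)\to0$ in measure on bounded sets. As $g$ is
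bounded and uniformly continuous, (ii) follows.
\end{proof}

\begin{proposition}\label{rigid}
{\rm(i)} If $z$ is a connecting vector, there is $c=c(E,z)$ such that
$|\F z|^p\le c\int_{Y\cap E}|\F+Dv|^p\,dy$ for all $\F$ and all
$v\in\wup_\#(E)$.

{\rm(ii)} Let $U=\omega\times(-s,s)$ with $\omega$ bounded and open.
Suppose that, along a sequence $\e\to0$, $u_\e\to u$ in $\lp(U)$ and
the norms of $u_\e$ in $\wup(U\cap\e\Sigma)$ are bounded. Then
$D_\xi u\in\lp(U)$ for all $\xi\in V$.
\end{proposition}

\begin{proof}
Let $C+z=C$. Take a ball $B\subset\subset C$ of diameter less than $1$,
and a smooth connected open set $A\subset\subset C$ containing $B$ and
$B+z$. Poincar\'e's inequality on $A$ gives
\begin{equation}\label{poi}
\int_B|w(y+z)-w(y)|^p\,dy\le c\int_A|Dw|^p\,dy
\qquad\hbox{for }w\in\wup(A).
\end{equation}
The choice $w=\F y+v$ proves (i).

Let $\chi_\e$ be the characteristic function of
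$\e(B+\Z^{n-1})\times\R$. By (P1), $\chi_\e u_\e\rightharpoonup|B|u$ in
$\lp(U)$. Since $\chi_\e$ is $\e$-periodic, the functions
\[
\chi_\e(x)\,\frac{u_\e(x_\alpha+\e z,x_n)-u_\e(x)}{\e}
\]
are difference quotients of $\chi_\e u_\e$, and so converge to
$|B|D_{(z,0)}u$ in distributions. Apply (\ref{poi}), after scaling, on
the sets $\e(A+k)\subset\omega$ with $k\in\Z^{n-1}$, which have bounded
overlap, and integrate in $x_n$. For $\omega'\subset\subset\omega$ and
small $\e$, this bounds the quotients in $\lp(\omega'\times(-s,s))$ by
a constant independent of $\omega'$. Hence $D_{(z,0)}u\in\lp(U)$.

Finally, $\chi_{\e\Sigma}u_\e\rightharpoonup|Y\cap E|\,u$, and
\begin{equation}\label{vert}
D_n(\chi_{\e\Sigma}u_\e)=\chi_{\e\Sigma}D_nu_\e
\end{equation}
is bounded in $\lp(U)$. Thus $D_nu\in\lp(U)$.
\end{proof}

\section{Homogenization on sets with oscillating profile}

Let $f:\R^{n-1}\to[0,1]$ be $1$-periodic and lower semicontinuous, with
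$\sup f=1$. Let $W(y_\alpha,F)$ be a Borel function, $1$-periodic in
$y_\alpha\in\R^{n-1}$, with
\begin{equation}\label{growth}
\gamma|F|^p\le W(y_\alpha,F)\le\beta(1+|F|^p),\qquad0<\gamma\le\beta .
\end{equation}
Let $\omega\subset\R^{n-1}$ be a bounded Lipschitz open set,
$\Omega=\omega\times(-1,1)$, and let $\Omega_\e$ be the open set
(\ref{dom}) with $\delta=\e$. For $u\in\lp(\Omega)$ we set
\begin{equation}\label{J}
J_\e(u)=\begin{cases}
\displaystyle\int_{\Omega_\e}W\Bigl(\frac{x_\alpha}{\e},Du\Bigr)\,dx
&\hbox{if }u|_{\Omega_\e}\in\wup(\Omega_\e),\\[2mm]
+\infty&\hbox{otherwise.}\end{cases}
\end{equation}
For $0\le t<1$ the set $E_t=\{f>t\}$ is non-empty and open. We write
$\Sigma_t$, $V_t$, $P_t$ and $q_t$ for the objects that Section 3
attaches to it.

We describe the limit space in Section 4.1 and treat the cylinders
$\e\Sigma_t$ in Section 4.2. The theorem follows in Section 4.3.

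\subsection{The limit domain}

As in \cite{AB}, let
\[
\psi(t,F)=\inf\Bigl\{\int_{Y\cap E_t}\|(\F+Dv\,|\,F_n)\|^p\,dy:\
v\in\wup_\#(E_t)\Bigr\}.
\]
Then $\psi$ is non-increasing in $t$, $\psi(t,\cdot)^{1/p}$ is a
seminorm, and
\[
\psi(t,F)=\psi(t,(\F|0))+\theta(t)|F_n|^p,\qquad
\theta(t)=|Y\cap E_t|>0 .
\]
On $\Sigma_t$ we have
\begin{equation}\label{shift}
F+D(v+Fq_t)=FP_t+Dv ,
\end{equation}
so that $\psi(t,F)=\psi(t,FP_t)$. With Proposition \ref{rigid}(i), this
gives constants $c_t>0$ such that
\begin{equation}\label{psi}
c_t|FP_t|^p\le\psi(t,F)\le c|FP_t|^p .
\end{equation}

The spaces $V_t$ decrease with $t$. Hence there are an orthonormal
basis $\xi_1,\dots,\xi_n=e_n$ and numbers $0\le t_1\le\dots\le t_n=1$
such that $V_t={\rm span}\{\xi_i:t_i>t\}$ whenever $t$ is not one of
the $t_i$.

\begin{definition}\label{space}
Let $u\in\lp(\Omega)$ be such that
$D_{\xi_i}u\in\lp_\loc(\omega\times(-t_i,t_i))$ for all $i$. Define the
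matrix $\Dt u$ by $\Dt u\,\xi_i=D_{\xi_i}u$ where $|x_n|<t_i$, and
$\Dt u\,\xi_i=0$ elsewhere. We say that $u\in\wup_\psi(\Omega)$ if
\[
\|u\|_\psi=\|u\|_{\lp(\Omega)}+
\Bigl(\int_\Omega\psi(|x_n|,\Dt u)\,dx\Bigr)^{1/p}<+\infty .
\]
\end{definition}

By (\ref{psi}) this is the space of \cite[Definition 4.5]{AB}. If
$u\in\wup(\Omega)$ then $\Dt u=Du\,P_{|x_n|}$. If
$u\in\wup_\psi(\Omega)$ then $D_nu\in\lp(\omega\times(-s,s))$ for all
$s<1$, because $\theta(s)>0$.

\begin{proposition}\label{dense}
$\wup(\Omega)$ is dense in $\wup_\psi(\Omega)$.
\end{proposition}

\begin{proof}
Let $u\in\wup_\psi(\Omega)$. We first mollify in $x_\alpha$. Since
$\omega$ is Lipschitz, there are finitely many
$\zeta_l\in C_c^\infty(\R^{n-1})$ with $\sum_l\zeta_l=1$ on $\omega$,
and mollifiers $\rho_l$, not necessarily centred at $0$, such that
$(\overline\omega\cap{\rm spt}\,\zeta_l)+h\,{\rm spt}\,\rho_l\subset\omega$
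for small $h>0$. Extending functions by $0$ outside $\Omega$, set
\[
R^l_hu(x)=\int\rho_l(z)\,u(x_\alpha+hz,x_n)\,dz,\qquad
u_h=\sum_l\zeta_l\,R^l_hu .
\]
Then $D_\alpha u_h\in\lp(\Omega)$, $u_h\to u$ in $\lp(\Omega)$, and
\[
\Dt u_h-\Dt u=\sum_l\zeta_l\,(R^l_h\Dt u-\Dt u)
+\sum_l\bigl((R^l_hu-u)\otimes D\zeta_l\bigr)P_{|x_n|}.
\]
The second sum tends to $0$ in $\lp(\Omega)$. For a.e.\ $x_n$ we have
$\Dt u(\cdot,x_n)\in\lp(\omega)$ by (\ref{psi}), so the first sum tends
to $0$ in $\lp(\omega)$. Moreover, by Jensen's inequality,
\[
\int_\omega\psi(|x_n|,R^l_h\Dt u)\,dx_\alpha\le
\int_\omega\psi(|x_n|,\Dt u)\,dx_\alpha .
\]
Dominated convergence in $x_n$ now gives $\|u_h-u\|_\psi\to0$.

We may therefore assume that $D_\alpha u\in\lp(\Omega)$. Then
$u^\lambda(x)=u(x_\alpha,\lambda x_n)$ belongs to $\wup(\Omega)$ for
$0<\lambda<1$. As $\lambda\to1$, we have $u^\lambda\to u$ and
$D_\alpha u^\lambda\to D_\alpha u$ in $\lp(\Omega)$, and
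$D_nu^\lambda\to D_nu$ in $\lp(\omega\times(-s,s))$ for all $s<1$.
Since $\theta$ is non-increasing,
\[
\int_{\Omega\cap\{|x_n|>s\}}\theta(|x_n|)|D_nu^\lambda|^p\,dx\le
\int_{\Omega\cap\{|x_n|>\lambda s\}}\theta(|x_n|)|D_nu|^p\,dx ,
\]
which is small for $s$ and $\lambda$ near $1$. Hence
$\|u^\lambda-u\|_\psi\to0$.
\end{proof}

\subsection{Cylindrical domains}

The limit density is given by the formula of Braides \cite{Br} and
M\"uller \cite{Mu}, written on $\Sigma_t$:
\begin{equation}\label{cell}
\Wh(t,F)=\inf_{k\in\mathbb N}\ \inf_{v\in\wup_{\#k}(\Sigma_t)}\
\frac1{k^n}\int_{(0,k)^n\cap\Sigma_t}W(y_\alpha,F+Dv)\,dy .
\end{equation}
We set $J^t_\e(u,U)=\int_{U\cap\e\Sigma_t}W(x_\alpha/\e,Du)\,dx$. We
denote by $X^t_\e(U)$ the space of all $w\in\lp(\R^n)$ that vanish
outside $U$ and whose restriction to $\e\Sigma_t$ lies in
$\wup(\e\Sigma_t)$. The usual properties of (\ref{cell}) hold with the
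usual proofs, which do not need coerciveness.

\begin{proposition}\label{prop}
The following hold, with $c$ independent of $t\in[0,1)$.

{\rm(i)} If $Q$ is a cube and $w_\e\in X^t_\e(Q)$, then
\[
\liminf_{\e\to0}J^t_\e(Fx+w_\e,Q)\ge|Q|\,\Wh(t,F).
\]

{\rm(ii)} If $U$ is bounded and open, there are $w_\e\in X^t_\e(U)$,
compactly supported in $U$ and tending to $0$ in $\lp$, such that
\[
\limsup_{\e\to0}J^t_\e(Fx+w_\e,U)\le|U|\,\Wh(t,F).
\]

{\rm(iii)} $\Wh(t,F)=\Wh(t,FP_t)$, and $c^{-1}\psi\le\Wh\le c(1+\psi)$.

{\rm(iv)} $\Wh(t,\cdot)$ is continuous. For $t$ outside a countable
set, $\Wh(\cdot,F)$ is continuous at $t$ for all $F$.
\end{proposition}

\begin{proof}
(i) The set $Q/\e$ is compactly contained in a cube with integer
vertices and side $k_\e$, where $(\e k_\e)^n\to|Q|$. Extend
$w_\e(\e y)/\e$ periodically from that cube and use it in (\ref{cell}):
\[
(\e k_\e)^n\,\Wh(t,F)\le J^t_\e(Fx+w_\e,Q)
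+\beta(1+|F|^p)\bigl((\e k_\e)^n-|Q|\bigr).
\]

(ii) Let $v$ be a bounded test function for (\ref{cell}), optimal up to
$\eta>0$. Let $\varphi\in C_c^\infty(U;[0,1])$ and
$w_\e(x)=\e\varphi(x)v(x/\e)$. By (P1) and (\ref{growth}), the upper
limit is at most
$|U|(\Wh(t,F)+\eta)+c(F,v)\,|U\cap\{\varphi\ne1\}|$. A diagonal
argument concludes.

(iii) The equality follows from (\ref{shift}). The upper estimate
follows from (\ref{growth}), taking $k=1$ and $v$ independent of $y_n$.
For the lower one, given $v\in\wup_{\#k}(\Sigma_t)$ set
\begin{equation}\label{mean}
\overline v(y_\alpha)=\frac1{k^n}\sum_{z\in\{0,\dots,k-1\}^{n-1}}
\int_0^kv(y_\alpha+z,y_n)\,dy_n .
\end{equation}
Then $\overline v\in\wup_\#(E_t)$, and $(D\overline v\,|\,0)$ is the
same average of $Dv$. Now use $W\ge c^{-1}\|\cdot\|^p$ and Jensen's
inequality.

(iv) Let $r=|F-G|\in(0,1]$, $Q=(0,1)^n$ and $Q'=(-r,1+r)^n$. Take
$\varphi\in C_c^\infty(Q';[0,1])$ with $\varphi=1$ on $Q$ and
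$|D\varphi|\le c/r$, and let $w_\e$ be given by (ii) for $G$ and $Q$.
The gradient of $\varphi\,(G-F)x$ is bounded by $c$. Hence (i), applied
on $Q'$ to $w_\e+\varphi\,(G-F)x$, gives
\[
\Wh(t,F)\le\Wh(t,G)+c(1+|F|^p)|F-G| .
\]
Thus $\Wh(t,\cdot)$ is locally Lipschitz, uniformly in $t$. It is then
enough to check the second claim for rational $F$, and there it holds
because $\Wh(\cdot,F)$ is non-increasing.
\end{proof}

Taking $Q=U=(0,1)^n$ and $T=1/\e$ in (i) and (ii), we obtain the
asymptotic formula
\begin{equation}\label{asym}
\Wh(t,F)=\lim_{T\to+\infty}\ \inf_{w\in X^t_1((0,T)^n)}\ \frac1{T^n}
\int_{(0,T)^n}\chi_{E_t}(y_\alpha)W(y_\alpha,F+Dw)\,dy .
\end{equation}

The next proposition is the main step of the proof.

\begin{proposition}\label{blow}
Let $U$ be bounded and open, and let $u_\e\to u$ in $\lp(U)$ along a
sequence $\e\to0$, with $u_\e\in\wup(U\cap\e\Sigma_t)$. Let
$G\in\lp(U)$ be such that $D_\xi u=G\xi$ for all $\xi\in V_t$. Let
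$\mu$ be a finite measure on $U$ such that
$\limsup_\e J^t_\e(u_\e,K)\le\mu(K)$ for all compact $K\subset U$. Then
\[
\frac{d\mu}{dx}\ge\Wh(t,G)\qquad\hbox{a.e.\ in }U .
\]
\end{proposition}

\begin{proof}
Let $Q_\rho$ be the cube of centre $x_0$ and side $\rho$. Almost every
$x_0$ is a $p$-Lebesgue point of $G$ at which $\mu(Q_\rho)/\rho^n$ and
$\mu(\overline Q_\rho)/\rho^n$ tend to
$a=\frac{d\mu}{dx}(x_0)<+\infty$. Fix such a point and let $F=G(x_0)$.

The cube $Q_\rho$ is contained in
\[
Z_\rho=\{x:\ |P_t(x-x_0)|<n\rho,\ |P_t^\perp(x-x_0)|<n\rho\},
\]
whose sections parallel to $V_t$ are balls. Let $g(P_t^\perp x)$ be the
mean of $u-Fx$ on the section through $x$. Poincar\'e's inequality on
almost every section gives
\begin{equation}\label{flat}
\int_{Q_\rho}|u-Fx-g(P_t^\perp x)|^p\,dx
\le c\rho^p\int_{Z_\rho}|G-F|^p\,dx=o(\rho^{n+p}).
\end{equation}
By density, for each $\rho$ we may replace $g$ by a function in
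$C_c(V_t^\perp;\R^m)$, keeping the left-hand side $o(\rho^{n+p})$. Let
$g_\e$ be given by Proposition \ref{free}(ii).

Fix $\lambda\in(0,1)$ and $\varphi\in C_c^\infty(Q_\rho;[0,1])$ with
$\varphi=1$ on $Q_{\lambda\rho}$ and $|D\varphi|\le c/((1-\lambda)\rho)$.
Set
\[
w_\e=\varphi\,(u_\e-Fx-g_\e)\in X^t_\e(Q_\rho).
\]
On $\e\Sigma_t$ we have $Dg_\e=0$, and hence
\[
F+Dw_\e=\varphi Du_\e+(1-\varphi)F+(u_\e-Fx-g_\e)\otimes D\varphi .
\]
This equals $Du_\e$ on $Q_{\lambda\rho}$. On
$Q_\rho\setminus Q_{\lambda\rho}$ we use both inequalities in
(\ref{growth}). Letting $\e\to0$, Proposition \ref{prop}(i) and
(\ref{flat}) yield
\[
\rho^n\Wh(t,F)\le\mu(\overline Q_\rho)
+c\,\mu(\overline Q_\rho\setminus Q_{\lambda\rho})
+c(1+|F|^p)(1-\lambda^n)\rho^n+\frac{o(\rho^n)}{(1-\lambda)^p}.
\]
Dividing by $\rho^n$ and letting $\rho\to0$, we get
$\Wh(t,F)\le a+c(a+1+|F|^p)(1-\lambda^n)$. It remains to let
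$\lambda\to1$.
\end{proof}

\subsection{General profiles}

We can now prove the homogenization theorem of Ansini and Braides.

\begin{theorem}\label{main}
As $\e\to0$, the functionals {\rm(\ref{J})} $\Gamma$-converge in
$\lp(\Omega)$ to
\[
J_0(u)=\begin{cases}
\displaystyle\int_\Omega\Wh(|x_n|,\Dt u)\,dx
&\hbox{if }u\in\wup_\psi(\Omega),\\[2mm]
+\infty&\hbox{otherwise,}\end{cases}
\]
where $\Wh$ is given by {\rm(\ref{cell})} or, equivalently, by
{\rm(\ref{asym})}. If $u\in\wup(\Omega)$, there are $u_\e\to u$ in
$\lp(\Omega)$ with $u_\e-u$ compactly supported in $\Omega$ and
$J_\e(u_\e)\to J_0(u)$.
\end{theorem}

\begin{proof}
{\it Lower bound.} Let $u_\e\to u$ in $\lp(\Omega)$. Passing to a
subsequence, we may assume that $J_\e(u_\e)$ has a finite limit $l$,
and that the measures $\chi_{\Omega_\e}W(x_\alpha/\e,Du_\e)\,dx$
converge weakly$^*$ in $\Omega$ to a measure $\mu$. Then
$\mu(\Omega)\le l$.

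Let $s\in(0,1)$ be rational and different from the $t_i$, and let
$U=\omega\times(-s,s)$. Then $U\cap\e\Sigma_s\subset\Omega_\e$. By
Proposition \ref{rigid}(ii), $D_\xi u\in\lp(U)$ for all $\xi\in V_s$.
As $s$ is arbitrary, $\Dt u$ is well defined. Proposition \ref{blow}
with $G=\Dt u\,P_s$, and Proposition \ref{prop}(iii), give
\[
\frac{d\mu}{dx}\ge\Wh(s,\Dt u)\qquad\hbox{a.e.\ in }\omega\times(-s,s).
\]
Letting $s$ decrease to $|x_n|$ and using Proposition \ref{prop}(iv),
we obtain $d\mu/dx\ge\Wh(|x_n|,\Dt u)$ a.e.\ in $\Omega$. Hence
$\int_\Omega\Wh(|x_n|,\Dt u)\,dx\le l$, and $u\in\wup_\psi(\Omega)$
because $\psi\le c\,\Wh$.

\smallskip
{\it Upper bound.} The functional $J_0$ is continuous on
$\wup_\psi(\Omega)$. Indeed, if $\|u_k-u\|_\psi\to0$, then the
functions $\psi(|x_n|,\Dt u_k)$ are equi-integrable, and by (\ref{psi})
$\Dt u_k\to\Dt u$ a.e., up to subsequences. So Vitali's theorem applies,
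by Proposition \ref{prop}(iii) and (iv). In view of Proposition
\ref{dense} and (P4), it is enough to prove the last assertion.

Let $u\in\wup(\Omega)$, and let $u_k$ and $U_k$ be as in (P3). Fix
$N\in\mathbb N$ and cut the simplices of $U_k$ by the hyperplanes
$x_n\in\frac1N\Z$. On each open piece $U$ the gradient of $u_k$ is a
constant $F$, the number $t=\lfloor N|x_n|\rfloor/N$ is constant, and
$U\cap\Omega_\e\subset\e\Sigma_t$. Add to $u_k$, on each piece, the
function $w_\e$ of Proposition \ref{prop}(ii). This recovers $u_k$ at
cost
\[
\int_{U_k}\Wh\Bigl(\frac{\lfloor N|x_n|\rfloor}{N},Du_k\Bigr)\,dx
+\beta\int_{\Omega\setminus U_k}(1+|Du_k|^p)\,dx ,
\]
by functions equal to $u$ outside a compact subset of $\Omega$. By
Proposition \ref{prop}(iii) and (iv), the cost tends to $J_0(u)$ as
$N\to+\infty$ and then $k\to+\infty$. We conclude by (P4) and the lower
bound.
\end{proof}

\begin{remark}\label{test}
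In \cite{AB}, formula (\ref{asym}) is stated for a.e.\ $t$ with the
smaller class $\wup_0((0,T)^n)$. That version follows from ours if $f$
is continuous, or if a.e.\ $E_t$ has Lipschitz boundary.

Indeed, let $s<t$. A bounded $v\in\wup_{\#k}(\Sigma_s)$ then agrees on
$\Sigma_t$ with a bounded function in $\wup_{\#k}(\R^n)$. In the first
case, multiply $v$ by a smooth periodic function of $y_\alpha$ that
equals $1$ on $E_t$ and is supported in $E_s$. In the second, extend
$v$ from $\Sigma_t$ and truncate. With these functions, the proof of
Proposition \ref{prop}(ii) shows that the infima over $\wup_0$ have
upper limit at most $\Wh(s,F)$. By (\ref{asym}) their lower limit is at
least $\Wh(t,F)$. Now let $s\to t$ and use Proposition \ref{prop}(iv).

For general lower semicontinuous $f$ the smaller class gives the wrong
value. Let $n=2$, $m=1$, $W=|F|^2$, and let $f=1/2$ on $\Z$ and $f=1$
elsewhere. For $t>1/2$ we have $E_t=\R\setminus\Z$ and $V_t=\R e_2$, so
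that $\Wh(t,F)=F_2^2$. But $\chi_{E_t}=1$ a.e., and the infimum over
$\wup_0$ is $|F|^2$.
\end{remark}

\section{Thin films with a fast-oscillating profile}

We now turn to the energies (\ref{film}), and write
$D^\e u=(D_\alpha u\,|\,\frac1\e D_nu)$.

\begin{theorem}\label{thin}
Let $f$ be as in Section {\rm4}, with $\min f>0$. Let $W=W(F)$ be convex
and satisfy {\rm(\ref{growth})}, let $\omega$ be any bounded open set,
and let $\delta=\delta(\e)>0$ satisfy $\delta/\e\to0$. For
$u\in\lp(\Omega)$ set
\[
I_\e(u)=\int_{\Omega_\delta}W(D^\e u)\,dx\quad\hbox{if }
u|_{\Omega_\delta}\in\wup(\Omega_\delta),
\]
and $I_\e(u)=+\infty$ otherwise. Then $I_\e$ $\Gamma$-converges in
$\lp(\Omega)$ to
\[
I_0(u)=\begin{cases}
\displaystyle\int_\Omega\overline W(D_\alpha u)\,dx
&\hbox{if }u\in\wup(\Omega)\hbox{ and }D_nu=0,\\[2mm]
+\infty&\hbox{otherwise.}\end{cases}
\]
Here $\overline W(\F)=\int_0^1\widehat W(t,\F)\,dt$ and
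\begin{equation}\label{hat}
\widehat W(t,\F)=\inf_{v,b}\int_{Y\cap E_t}W(\F+Dv\,|\,b)\,dy ,
\end{equation}
where $v\in\wup_\#(E_t)$, and $b:E_t\to\R^m$ is $1$-periodic and locally
constant.
\end{theorem}

\subsection{Proof of the theorem}

The function $\widehat W$ is non-increasing in $t$ and convex in $\F$,
and $0\le\widehat W\le\beta(1+|\F|^p)$. Hence $\overline W$ is
continuous and satisfies the same bounds. We use the open sets
\[
S=\{(y,t)\in\R^{n-1}\times\R:\ |t|<f(y)\},\qquad S_0=S\cap(Y\times\R).
\]
The separation of scales is contained in the following statement.

\begin{proposition}\label{sep}
Let $v_j\in\wup_\loc(S)$ be $1$-periodic in $y$, let $\eta_j\to0$, and
let $A_j$ converge in $\lp(S_0)$ to a constant matrix $\F$. Then
\[
\liminf_{j\to+\infty}\int_{S_0}W(A_j+D_yv_j\,|\,\eta_jD_tv_j)\,dy\,dt
\ge2\,\overline W(\F).
\]
\end{proposition}

\begin{proof}
We may assume that the integrals have a finite limit $l$, and that
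$D_yv_j\rightharpoonup H$ and $\eta_jD_tv_j\rightharpoonup b$ in
$\lp(S_0)$. By periodicity these convergences hold locally in $S$. In
the sense of distributions on $S$,
\[
D_yb=\lim_j\eta_j\,D_t(D_yv_j)=0 .
\]
Covering $S$ by countably many boxes, we see that $b(\cdot,t)$ is
locally constant on $E_{|t|}$ for a.e.\ $t$. By Mazur's lemma there are
convex combinations $\widetilde v_j$ of the $v_j$ with
$D_y\widetilde v_j\to H$ in $\lp(S_0)$. The integral of $W$ is convex
and strongly continuous on $\lp(S_0)$, so that
\[
l\ge\int_{S_0}W(\F+H\,|\,b)
=\lim_j\int_{S_0}W(\F+D_y\widetilde v_j\,|\,b)
\ge\int_{-1}^1\widehat W(|t|,\F)\,dt .
\]
The last step uses that $\widetilde v_j(\cdot,t)$ and $b(\cdot,t)$ are
admissible in (\ref{hat}) for a.e.\ $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
{\it Lower bound.} Let $u_\e\to u$ in $\lp(\Omega)$ with
$I_\e(u_\e)\to l<+\infty$. For $s<1$ we have
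$\chi_{\delta\Sigma_s}D_nu_\e\to0$ in $\lp(\omega\times(-s,s))$, so that
$D_nu=0$ by (\ref{vert}). Moreover, $u_\e$ is bounded in
$\wup(\omega\times(-\min f,\min f))$. Hence
$u=u(x_\alpha)\in\wup(\omega)$.

For $h$ defined on $\Omega$ and extended by $0$, set
\[
\Pi_\delta h(y,t)=\delta^{n-1}\sum_{z\in\Z^{n-1}}h(\delta(y+z),t).
\]
This is the unfolding operator of \cite{CDG}, integrated in the slow
variable; for unfolding in thin domains see \cite{AV}. We have
$\int_{Y\times(-1,1)}\Pi_\delta h=\int_\Omega h$. The sum has at most
$c\,\delta^{1-n}$ non-zero terms, so
$|\Pi_\delta h|^p\le c\,\Pi_\delta|h|^p$. Thus the operators
$\Pi_\delta$ are uniformly bounded from $\lp(\Omega)$ to
$\lp(Y\times(-1,1))$. On $C_c(\Omega)$ they are Riemann sums.
Consequently, if $h_\e\to h$ in $\lp(\Omega)$, then
\begin{equation}\label{riem}
\Pi_\delta h_\e\to\int_\omega h(x_\alpha,t)\,dx_\alpha
\qquad\hbox{in }\lp(Y\times(-1,1)).
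\end{equation}

Let $\phi\in C_c^\infty(\omega)$ with $\phi\ge0$ and $\int\phi=1$, and
let $\phi_\delta(x_\alpha)=\int_Y\phi(x_\alpha+\delta y)\,dy$. Then
$\phi_\delta\to\phi$ in $C^1$. For small $\delta$, $\phi_\delta$ has
compact support in $\omega$ and $\Pi_\delta\phi_\delta=1$. Set
\[
v_\e=\frac1\delta\,\Pi_\delta(\phi_\delta u_\e),\qquad
A_\e=-\Pi_\delta(u_\e\otimes D_\alpha\phi_\delta).
\]
Then $v_\e\in\wup_\loc(S)$ is $1$-periodic in $y$, and
\[
\Bigl(A_\e+D_yv_\e\,\Big|\,\frac\delta\e D_tv_\e\Bigr)
=\Pi_\delta(\phi_\delta D^\e u_\e)\qquad\hbox{on }S .
\]
The right-hand side is a convex combination of values of $D^\e u_\e$ on
$\Omega_\delta$. By Jensen's inequality,
\[
\int_{S_0}W\Bigl(A_\e+D_yv_\e\,\Big|\,\frac\delta\e D_tv_\e\Bigr)dy\,dt
\le\int_{\Omega_\delta}\phi_\delta\,W(D^\e u_\e)\,dx .
\]
By (\ref{riem}), $A_\e\to-\int_\omega u\otimes D_\alpha\phi
=\int_\omega\phi\,D_\alpha u$. Proposition \ref{sep} then gives
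\[
\liminf_{\e\to0}\int_{\Omega_\delta}\phi\,W(D^\e u_\e)\,dx\ge
2\,\overline W\Bigl(\int_\omega\phi\,D_\alpha u\,dx_\alpha\Bigr).
\]
Take $\phi=\rho_r(x'-\cdot)$, where $\rho_r$ is a standard mollifier and
$x'\in\omega_r=\{x'\in\omega:{\rm dist}(x',\partial\omega)>r\}$.
Integrating in $x'$ and using Fatou's lemma, we get
$l\ge2\int_{\omega_r}\overline W(\rho_r*D_\alpha u)\,dx'$. Letting
$r\to0$ gives $l\ge I_0(u)$.

\smallskip
{\it Upper bound.} By (P3) in $\omega$ and (P4), it suffices to work on
$U\times(-1,1)$, where $U$ is a simplex on which $D_\alpha u$ is a
constant $\F$. We must recover $u$ there at a cost arbitrarily close to
$2|U|\overline W(\F)$, without changing it near
$\partial U\times(-1,1)$.

Fix $N\in\mathbb N$. For $j=0,\dots,N-1$ choose $(v_j,b_j)$ optimal up
to $1/N$ for $\widehat W(j/N,\F)$. By truncation we may take both
bounded, and we extend them by $0$. Set
\[
(v,b)(y,t)=(v_j,b_j)(y)\quad\hbox{if }\frac jN\le|t|<\frac{j+1}N,
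\qquad B(y,t)=\int_0^tb(y,s)\,ds .
\]
For $|s|\le|t|$ the function $b(\cdot,s)$ is locally constant on
$E_{|t|}$. Hence $B$ is locally Lipschitz on $S$, with $D_yB=0$ and
$D_tB=b$. Take $\varphi\in C_c^\infty(U;[0,1])$ and
$\zeta\in C_c^\infty((-1,1)\setminus\frac1N\Z;[0,1])$, and let
\[
u_\e=u+\varphi(x_\alpha)\bigl(\delta\,\zeta(x_n)\,v+\e B\bigr).
\]
Here and in the next formula, functions of $(y,t)$ are evaluated at
$(x_\alpha/\delta,x_n)$. Then $u_\e\to u$ uniformly, and uniformly on
$\Omega_\delta\cap(U\times(-1,1))$ we have
\[
D^\e u_\e=(\F+\varphi\zeta D_yv\,|\,\varphi b)+O(\e+\delta/\e).
\]
The remainder does not affect the limit of the energy, because convexity
and (\ref{growth}) imply
$|W(F)-W(G)|\le c(1+|F|+|G|)^{p-1}|F-G|$. Let $\e\to0$, using (P1), and
then let $\{\varphi\zeta=1\}$ exhaust $U\times(-1,1)$ in measure. The
cost tends to
\[
|U|\int_{S_0}W(\F+D_yv\,|\,b)\,dy\,dt\le
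\frac{2|U|}N\sum_{j=0}^{N-1}
\Bigl(\widehat W\Bigl(\frac jN,\F\Bigr)+\frac1N\Bigr).
\]
Since $\widehat W(\cdot,\F)$ is bounded and monotone, the right-hand
side tends to $2|U|\overline W(\F)$ as $N\to+\infty$.
\end{proof}

\subsection{Comparison with the iterated limit}

The density proposed in \cite[Theorem 5.1]{AB} is the result of steps
(1) and (2) of the Introduction:
\[
\overline W_{\rm hom}(\F)=\int_0^1\inf_{F_n}\Wh(t,(\F|F_n))\,dt .
\]
For convex $W$, the average (\ref{mean}) and Jensen's inequality reduce
(\ref{cell}) to a single cell:
\[
\Wh(t,F)=\inf\Bigl\{\int_{Y\cap E_t}W(\F+Dv\,|\,F_n)\,dy:\
v\in\wup_\#(E_t)\Bigr\}.
\]
In the cases covered by Remark \ref{test}, for a.e.\ $t$ one may equally
use $1$-periodic test functions in $\wup_\loc(\R^n)$, as in \cite{AB}.
Thus $\overline W_{\rm hom}$ is obtained by allowing only constant $b$
in (\ref{hat}). In particular $\overline W\le\overline W_{\rm hom}$.

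\begin{proposition}
We have $\overline W=\overline W_{\rm hom}$ in each of the following
cases:

{\rm(i)} $E_t/\Z^{n-1}$ is connected for a.e.\ $t$;

{\rm(ii)} $W(\F|F_n)=W(\F|-F_n)$ for all $F$;

{\rm(iii)} $n=2$.
\end{proposition}

\begin{proof}
In case (i) every admissible $b$ is constant. In case (ii) $b=0$ is
optimal, by convexity. In case (iii), either $E_t=\R$ is connected, or
its components are bounded and $V_t=\R e_2$. In the latter event
Proposition \ref{prop}(iii) gives
\[
\inf_{F_n}\Wh(t,(\F|F_n))=\inf_G\Wh(t,G)\le\theta(t)\min W
\le\widehat W(t,\F).\qedhere
\]
\end{proof}

\begin{example}\label{counter}
Let $n=3$, $m=1$, $p=2$ and
\[
W(F)=F_1^2+F_2^2+(F_3-F_1)^2 .
\]
Let $h$ be smooth and non-increasing, equal to $1/2$ near $0$ and to
$0$ on $[1/8,+\infty)$. Define a smooth periodic profile by
\[
f(y)=\tfrac12+h\bigl(|y_2-\tfrac14|\bigr)
+h\bigl(|y-(\tfrac12,\tfrac34)|\bigr),\qquad y\in[0,1]^2 .
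\]
For $1/2<t<1$ the set $E_t/\Z^2$ has two components: a strip parallel
to $e_1$, of area $a>0$, and a disc, of area $a'>0$.

Take $\F=(1,0)$ and a constant $b$. On the strip $D_1v$ has zero mean,
so by Jensen's inequality the least energy is $a(1+(b-1)^2)$. On the
disc $Dv$ may be any constant, so the least energy is
$a'\min W(\cdot,\cdot,b)=a'b^2/2$. Choosing $b=1$ on the strip and
$b=0$ on the disc gives $\widehat W(t,\F)=a$, whereas
\[
\inf_b\Wh(t,(\F|b))=a+\min_b\Bigl(a(b-1)^2+\frac{a'}2b^2\Bigr)
=a+\frac{aa'}{2a+a'} .
\]
Hence $\overline W(\F)<\overline W_{\rm hom}(\F)$, and the
$\Gamma$-limit of (\ref{film}) is strictly smaller than the iterated
limit. The reason is that $\e B(x_\alpha/\delta,x_3)$ tends strongly to
$0$ in the joint limit, but has no strong limit as $\delta\to0$ with
$\e$ fixed. Step (1) therefore excludes it.
\end{example}

\end{document}
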